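\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A pigeonhole proof of the lower bound on non-adaptive group testing estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pooled tests can reveal roughly how many of $n$ items are defective without identifying them. Bshouty, Cheung, Harcos, Hatami, and Ostuni proved that a non-adaptive randomized algorithm needs $\Omega(\log_\alpha n)$ tests to estimate this number within a factor $\alpha$, and they extended the bound to threshold queries. We give a short proof of both statements. It uses one explicit chain of defective sets, the pigeonhole principle, and linearity of expectation. The proof gives explicit constants and applies unchanged to arbitrary monotone queries.
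\end{abstract}

\section{Introduction}
In \emph{group testing}, which goes back to Dorfman \cite{Dor43}, an unknown set of $d$ out of $n$ items is defective. A query names a group of items, and it is positive when some member of the group is defective. The \emph{estimation} problem asks only for an approximation of $d$. Given $\alpha>1$, a randomized \emph{$\alpha$-estimation algorithm} must, for every defective set, output a number in $[d,\alpha d]$ with probability at least $2/3$.

The cost of this task depends on \emph{adaptivity}. For constant $\alpha$, $O(\log\log n)$ queries suffice if each may depend on earlier answers (see \cite{BBH18}). A \emph{non-adaptive} algorithm commits to its queries before seeing any answer, and then $O(\log n)$ queries suffice \cite{Bsh19}. Damaschke and Sheikh Muhammad \cite{DS10} proved a matching lower bound for groups whose members are chosen independently, and conjectured it in general. Ron and Tsur \cite{RT16} and Bshouty \cite{Bsh19} came within a factor of $\log\log n$, and Bshouty \cite{Bsh23} narrowed the gap further. The tight bound for general $\alpha$ is the main theorem of Bshouty, Cheung, Harcos, Hatami, and Ostuni \cite{BCH25}, whose paper merges \cite{BH23} with independent work of Cheung, Hatami, and Ostuni. We give a simpler proof of it.

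\begin{theorem}[\cite{BCH25}]\label{thm:main}
For $\alpha=1+\Omega(1)$ and $n>\alpha$, every non-adaptive randomized $\alpha$-estimation algorithm on $n$ items makes $\Omega(\log_\alpha n)$ queries.
\end{theorem}

The same paper proves a more general statement. A \emph{$\lambda$-threshold query} is positive when the group has at least $\lambda$ defective members. Under the \emph{$[L,U]$-promise}, the algorithm has to succeed only when $L\le d\le U$. We prove the general statement in the following explicit form. Theorem~\ref{thm:main} is the case $\lambda=L=1$, $U=n$.

\begin{theorem}\label{thm:threshold}
Let $\alpha>1$, and let $\lambda\le L<U\le n$ be positive integers with $U>\alpha L$. If a non-adaptive randomized $\alpha$-estimation algorithm for the $[L,U]$-promise makes $q$ queries with threshold $\lambda$, then
\[
q\ \ge\ \frac16\log_{\alpha+1}(U/L).
\]
In particular, $q=\Omega(\log_\alpha(U/L))$ for $\alpha=1+\Omega(1)$.
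\end{theorem}

All parameters may depend on $n$. The condition $U>\alpha L$ (or $n>\alpha$ in Theorem~\ref{thm:main}) is left implicit in \cite{BCH25}. It excludes only the trivial case: if $U\le\alpha L$, then $U$ is a valid output for every $d\in[L,U]$, and no query is needed.

\subsection{Chains of defective sets}
The proofs in \cite{BCH25,BH23} plant a random defective set at a random scale. They then show that queries of the wrong size for that scale have predictable answers. In \cite{BCH25}, estimation is reduced to distinguishing two distributions, whose total variation distance is bounded by a coupling. The coupling is analyzed by summing hypergeometric probabilities over three ranges of scales, using Markov and Chernoff bounds. Bshouty and Harcos \cite{BH23} treat $\lambda=1$. They prove a product inequality for the query sizes, which shows that most scales are far from all the queries.

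Here the defective sets are fixed initial segments $\{1,\ldots,d\}$, and query sizes play no role. As the segment grows, a positive query stays positive. So once its random bits are fixed, the algorithm sees at most $q+1$ different lists of answers, and it has at most $q+1$ different outputs. Yet roughly $\log_\alpha(U/L)$ of the segments require pairwise different outputs. This count replaces the random instances, the distinguishing problem, the coupling, and all the tail estimates.

\paragraph{Related work}
Geometrically spaced sizes and averaging over the random bits are taken from the earlier proofs. Closest to our construction is \cite{BH23}, which uses a random nested \emph{pair} of defective sets, but analyzes it through the query sizes. That $q$ monotone bits change at most $q$ times along a chain is an old observation; it underlies the mind-change technique for bounded queries (see \cite{Bei91}). Our contribution is to notice that it suffices for Theorems~\ref{thm:main} and~\ref{thm:threshold}. We know of no earlier proof along these lines.

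Two other results rest on an analysis of query sizes. Acharya, Canonne, and Kamath \cite{ACK18} proved an $\Omega(\log n/\log^2\gamma)$ bound for non-adaptively estimating support size within a factor $\gamma\ge\sqrt2$ from conditional samples. They state that it carries over to the subset sampling model of \cite{RT16}. Subset samples can simulate group tests, so that statement already covers Theorem~\ref{thm:main} for constant $\alpha$. More recently, Bshouty \cite{Bsh26} used an entropy sum over scales for the related problem of finding a prescribed number of defective items.

\paragraph{Overview}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:proof} gives the entire proof. Section~\ref{sec:conclude} notes what else the same argument yields. Appendix~\ref{sec:upper}, which the proof does not use, shows that the count is exact for general monotone queries.

\section{Preliminaries}\label{sec:prelims}
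The items are the elements of $[n]=\{1,\ldots,n\}$. A deterministic non-adaptive algorithm fixes queries $Q_1,\ldots,Q_q\subseteq[n]$. When the defective set is $B\subseteq[n]$, it receives the set of positive queries
\[
P(B)=\{i\in[q] : |Q_i\cap B|\ge\lambda\},
\]
and its output is a function of $P(B)$. It is \emph{correct on $B$} if this output lies in $[\,|B|,\alpha|B|\,]$. Directly from the definition,
\begin{equation}\label{eq:monotone}
B\subseteq B'\quad\Longrightarrow\quad P(B)\subseteq P(B').
\end{equation}
A randomized non-adaptive algorithm with $q$ queries draws a seed $s$, independently of $B$, and runs a deterministic non-adaptive algorithm $\mathcal A_s$ with at most $q$ queries.

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:proof}
Put $d_1=L$ and $d_{j+1}=\lfloor\alpha d_j\rfloor+1$, so that
\begin{equation}\label{eq:growth}
\alpha d_j<d_{j+1}\le(\alpha+1)d_j.
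\end{equation}
Let $m$ be the last index with $d_m\le U$. The hard instances are the nested sets $B_j=[d_j]$ for $j\in[m]$, all of which satisfy the promise.

\begin{lemma}\label{lem:chain}
A deterministic non-adaptive algorithm with $q$ queries is correct on at most $q+1$ of the sets $B_1,\ldots,B_m$.
\end{lemma}

Applying the lemma to each $\mathcal A_s$ and using linearity of expectation, we get
\begin{equation}\label{eq:count}
\frac{2m}{3}\ \le\ \sum_{j=1}^m\Pr_s(\mathcal A_s\text{ is correct on }B_j)
\ =\ \mathbb E_s\,\bigl|\{j\in[m]:\mathcal A_s\text{ is correct on }B_j\}\bigr|\ \le\ q+1.
\end{equation}
The integer $U$ exceeds $\alpha L$, so $d_2\le U$ and $m\ge2$. Hence $q\ge 2m/3-1\ge m/6$. By \eqref{eq:growth} we have $U<d_{m+1}\le(\alpha+1)^mL$, so $m>\log_{\alpha+1}(U/L)$. This is the stated bound. Its asymptotic form follows because $\log(\alpha+1)\le\log\alpha+\log2=O(\log\alpha)$ when $\alpha=1+\Omega(1)$.

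\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Suppose the algorithm is correct on $B_j$ and on $B_k$, where $j<k$. Its output on $B_j$ is at most $\alpha d_j$, and its output on $B_k$ is at least $d_k>\alpha d_j$. The outputs differ, so $P(B_j)\ne P(B_k)$. Since $P(B_j)\subseteq P(B_k)$ by \eqref{eq:monotone}, we have $|P(B_j)|<|P(B_k)|$. Thus the sets $B_j$ on which the algorithm is correct have distinct values of $|P(B_j)|\in\{0,1,\ldots,q\}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
The proof uses nothing about the queries except \eqref{eq:monotone}. Theorem~\ref{thm:threshold} therefore holds when each query is an arbitrary monotone (non-decreasing) function $f\colon2^{[n]}\to\{0,1\}$ of the defective set. The value $2/3$ is also inessential. If the success probability is at least $p$ and $\mathcal A_s$ makes $q(s)$ queries, the computation \eqref{eq:count} gives
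\begin{equation}\label{eq:general}
\mathbb E_s[q(s)]\ \ge\ pm-1 .
\end{equation}

This covers the two query models suggested for further study in \cite{BCH25}. A density test, which is positive when $|Q\cap B|\ge\rho|Q|$ for a given $\rho$, is monotone in $B$. A gap-threshold query \cite{Dam06} with parameters $\ell<u$ is negative when $|Q\cap B|\le\ell$, positive when $|Q\cap B|\ge u$, and arbitrary in between. An algorithm for this model must in particular succeed when all the arbitrary answers are negative, and that oracle is monotone. In both models, the algorithm may even choose the parameters separately for each query.

\appendix
\section{The upper bound for monotone queries}\label{sec:upper}
For upper bounds with classical and threshold queries, see \cite{Bsh19,BCH25}. When all monotone queries are allowed, the chain determines the best success probability exactly. Let $d_j$ and $m$ be as in Section~\ref{sec:proof}.

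\begin{proposition}
Let $0\le q\le m-1$. Under the $[L,U]$-promise, the largest worst-case probability with which $q$ non-adaptive monotone queries can produce a number in $[d,\alpha d]$ is $(q+1)/m$.
\end{proposition}

\begin{proof}
No algorithm does better, by \eqref{eq:general}. To attain this value, choose a uniformly random set $J\subseteq[m]$ of size $q+1$. For every $j\in J$ other than $\min J$, ask whether $|B|\ge d_j$. Let $k$ be the largest index with a positive answer, or $\min J$ if there is none, and output $\lfloor\alpha d_k\rfloor$.

Each integer $d\in[L,U]$ satisfies $d_j\le d<d_{j+1}$ for exactly one $j\in[m]$. With probability $(q+1)/m$, this $j$ belongs to $J$. In that case $k=j$, and the output is valid because $d\le d_{j+1}-1=\lfloor\alpha d_j\rfloor\le\alpha d$.
\end{proof}

\end{document}
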